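# Walks that grow their own domain: short proofs from the Green function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dembo, Huang and Sidoravicius found the sharp recurrence criterion for a random walk in a ball that expands after prescribed numbers of boundary visits. They also proved that a planar walk which opens its right, up and down edges is transient. We prove each result by computing the drift of a function built from the lattice Green function. The proofs use no excursion decomposition, hitting estimates, coupling, tan points or imported range theorem. For the planar walk we also weaken the hypothesis on the initial domain.

## 1. Results and earlier proofs

Let $D_0\subseteq D_1\subseteq\cdots$ be subgraphs of an infinite, connected, locally finite graph $\Gamma$. The walk starts at $X_0=0$, and $(X_t,D_t)$ is adapted to a filtration $(\mathcal F_t)$. Given $\mathcal F_t$, the site $X_{t+1}$ is a uniform neighbour of $X_t$ in $D_t$.

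The boundary $\partial D$ consists of the vertices of $D$ whose degree in $D$ is smaller than in $\Gamma$. Call $t$ a *boundary time* if $X_t\in\partial D_t$. Put
$$V_n=\#\{t<n:X_t=0\}.$$
The path is *recurrent* if $V_\infty=\infty$, and *transient* otherwise.

The paper [DHS] labels none of its statements a theorem. We take its main results to be its sharp phase transition (Proposition 1.12) and its hardest result, planar transience (Proposition 1.18). Numbers refer to the first arXiv version.

### Expanding glassy spheres

Fix $\rho\ge1$ and integers $N(k)\ge1$. Let $B_r$ be the subgraph of $\mathbb Z^d$ induced by $\{x:|x|\le r\}$, where $|\cdot|$ is the Euclidean norm. During stage $k=1,2,\dots$ the domain is $B_{\rho k}$. The stage ends with the step taken at its $N(k)$-th boundary time.

**Theorem A.** *Let $d\ge2$. If $\sum_kN(k)k^{1-d}=\infty$, the walk is a.s. recurrent. Otherwise $\mathbb EV_\infty<\infty$, so it is a.s. transient.*

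### Opening three edges in the plane

Let $\Gamma=\mathbb Z^2$. On first reaching a site, the walk adds that site's right, up and down edges to the domain, and then moves. In [DHS] it pauses for one step while doing so. We omit the pauses, which do not affect transience. Write $X^1_n$ for the first coordinate.

**Theorem B.** *Suppose that either*

*(a) each edge of $\mathbb Z^2$ belongs to $D_0$ independently with probability $p\in[0,1)$, or*

*(b) $|D_0\cap[-k,k]^2|=o(k)$.*

*Then a.s. $\liminf_n n^{-2/3}X^1_n>0$. In particular, the walk is a.s. transient.*

In [DHS], part (b) requires $o(k^r)$ for some $r<3/4$.

### Earlier proofs and what is new

The proof of Theorem A in [DHS] has three ingredients: an excursion criterion, a binomial comparison with a second-moment argument, and hitting estimates at bounded distance from a sphere. The hitting estimates are derived from Green function asymptotics, separately for $d=2$ and $d\ge3$. We apply those asymptotics to a single step of the walk. One martingale then gives both directions in all dimensions.

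For Theorem B, [DHS] adapts a chain of lemmas of Amir, Benjamini, Gurel-Gurevich and Kozma [ABGK], based on the tan points of Benjamini and Wilson [BW]. That argument gives displacement $n^{3/4-\varepsilon}$, which exceeds our $n^{2/3}$, but the stated conclusion is transience.

The simplest earlier route I know is the shorter proof in the published version of [ABGK], for a closely related conductance model. It shows that each new $3\times3$ square gives a push to the right with probability bounded below. It then quotes the range theorem of Menshikov and Popov [MP], which carries the difficulty. We borrow the square argument, using $2\times2$ squares. We replace the range theorem by Lemma 1 below, whose whole proof is one drift computation.

The devices themselves have precedents. Applying the Green function to a perturbed walk is classical; see [RE] for a recent use. Qin [Q] uses potentials summed over the visited set to study a balanced excited walk. A related exit-time potential gives the range exponent $d/(d+1)$ as a lower bound for once-reinforced walk in [OR]. The contribution here is the resulting short proofs of Theorems A and B, and the weaker hypothesis in B(b).

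Sections 2–4 contain these proofs in full. Section 5 is a supplement proving the general-graph form of Theorem A and the other recurrence and transience criteria of [DHS]. We do not revisit the explicit probing strategies of [DHS, Proposition 1.19], whose only non-classical input is Theorem B.

## 2. Textbook tools

Constants $c,C>0$ may change from line to line. Let $P$ be the transition operator of simple random walk on $\mathbb Z^d$. For $d\ge3$, let $g\ge0$ be its Green function. For $d=2$, let $g=-a$, where $a\ge0$ is the potential kernel, with $a(0)=0$. In both cases $g$ is bounded above and
$$Pg-g=-\mathbf 1_{\{0\}}.\tag{1}$$

By [LL, Theorems 4.3.1 and 4.4.4], there is $b=b(d)>0$ such that
$$g(x)=\varphi(|x|)+O(|x|^{-d}),\qquad\text{where }\varphi'(r)=-br^{1-d}.\tag{2}$$
Taylor's formula gives, for each unit lattice vector $e$,
$$g(x)-g(x+e)=\frac{b\,(x\cdot e)+O(1)}{|x|^{d}}\qquad(x\ne0).\tag{3}$$
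In particular, $|g(x+e)-g(x)|\le C(1+|x|)^{1-d}$ for all $x$.

We use two facts about martingales.

**(M1)** A martingale with bounded increments a.s. either has a finite limit, or has both $\limsup=+\infty$ and $\liminf=-\infty$ [D, Theorem 5.3.1].

**(M2)** Suppose a martingale satisfies $|M_{t+1}-M_t|\le w_t$, where $w$ is positive, adapted and non-decreasing. Then a.s. $M_n=o(n^{0.6}w_n)$.

To see (M2), note that $\sum_t(M_{t+1}-M_t)/((t+1)^{0.6}w_t)$ is an $L^2$-bounded martingale. It converges a.s., and Kronecker's lemma applies.

## 3. Proof of Theorem A

Every stage ends a.s., because its domain is finite and connected. The origin is never a boundary site.

Let $t$ be a boundary time in stage $k$, and write $x=X_t$, so that $\rho k-1<|x|\le\rho k$. Call a direction $e$ *forbidden* if $|x+e|>\rho k$. Since $g$ is harmonic at $x$,
$$\delta_t:=\mathbb E[g(X_{t+1})-g(X_t)\mid\mathcal F_t]
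=\frac1{\deg_{D_t}(x)}\sum_{e\text{ forbidden}}\bigl(g(x)-g(x+e)\bigr).$$

Now $|x+e|^2=|x|^2+2x\cdot e+1$, and $x\cdot e$ is an integer. So every forbidden direction has $x\cdot e\ge0$. Moreover, a direction maximizing $x\cdot e$ is forbidden, and it has $x\cdot e\ge|x|/\sqrt d$. By (3),
$$ck^{1-d}\le\delta_t\le Ck^{1-d}\qquad\text{for all large }k.\tag{4}$$

Set $\delta_t=0$ at non-boundary times. By (1),
$$M_n=g(X_n)+V_n-\sum_{t<n}\delta_t$$
is a martingale with bounded increments. Stage $k$ contains exactly $N(k)$ boundary times.

Suppose $\sum N(k)k^{1-d}=\infty$. Then $\sum\delta_t=+\infty$ by (4). Since $g$ is bounded above, $V_\infty<\infty$ would force $M_n\to-\infty$. By (M1), this has probability zero.

Suppose the series converges. Then $d\ge3$, because $N(k)\ge1$. Hence $g\ge0$, and $\mathbb EM_n=g(0)$ gives
$$\mathbb EV_n\le g(0)+C\sum_kN(k)k^{1-d}$$
for every $n$. ∎

## 4. Proof of Theorem B

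The key fact is that a planar walk can keep its range small only by often deviating from simple random walk.

**Lemma 1.** *Let $X$ be any adapted nearest-neighbour walk on $\mathbb Z^2$. Let $R_n$ be the size of $\mathcal R_n=\{X_0,\dots,X_n\}$. Let $A_n$ count the times $t<n$ at which the conditional law of the next step is not uniform on the four directions. Then a.s., for all large $n$,*
$$n\le C\sqrt{R_n}\,\bigl(A_n+n^{0.6}\bigr).$$

*Proof.* Put
$$H_t=\sum_{z\in\mathcal R_t}a(X_t-z).$$
A newly visited site contributes $a(0)=0$. Therefore
$$H_{t+1}-H_t=\sum_{z\in\mathcal R_t}\bigl(a(X_{t+1}-z)-a(X_t-z)\bigr).$$
When the step is uniform, (1) shows that this increment has conditional mean $\sum_{z\in\mathcal R_t}\mathbf 1_{\{z=X_t\}}=1$. At every time, (3) gives
$$|H_{t+1}-H_t|\le\sum_{z\in\mathcal R_t}\frac C{1+|X_t-z|}\le C\sqrt{R_t}.$$
For the last inequality, the lattice sites within distance $\sqrt{R_t}$ of $X_t$ contribute $O(\sqrt{R_t})$ in total. Each remaining term is at most $C/\sqrt{R_t}$.

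Apply (M2) to the martingale part of $H$, with $w_t=C\sqrt{R_t}$. We obtain
$$H_n\ge n-CA_n\sqrt{R_n}-o\bigl(n^{0.6}\sqrt{R_n}\bigr).$$
On the other hand, (2) and $R_n\le n+1$ give $H_n\le CR_n\log(n+1)=o(n^{0.6}\sqrt{R_n})$. ∎

Now consider the walk of Theorem B, with $\mathcal F_t=\sigma(D_0,X_0,\dots,X_t)$. Call $t$ *blocked* if the left edge at $X_t$ is absent. This happens exactly when that edge is not in $D_0$ and the left neighbour of $X_t$ is unvisited.

The blocked times are the ones counted by $A_n$. The horizontal drift is $1/3$ at these times and zero otherwise. By (M2),
$$X_n^1=A_n/3+o(n^{0.6}).\tag{5}$$

**Lemma 2.** *Under (a) or (b), a.s. $A_n\ge cR_n$ for all large $n$.*

*Proof.* Partition $\mathbb Z^2$ into $2\times2$ squares of sites. Let $Q_1,Q_2,\dots$ be the distinct squares visited, with first entrance times $0=T_1<T_2<\cdots$. A right step always has conditional probability at least $1/4$. So arbitrarily long runs of right steps occur, and every $T_j$ is a.s. finite. Let $\xi_j$ indicate that $[T_j,T_{j+1})$ contains a blocked time.

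If the walk first enters $Q_j$ in its right column, its left neighbour is unvisited. If it enters in the left column, then with probability at least $1/16$, whatever $D_0$ is, it steps right and then vertically within $Q_j$. Its left neighbour is then unvisited. In either case it is blocked unless one specified edge inside $Q_j$ belongs to $D_0$.

Let $\mathcal G_j$ record the path through time $T_j$, together with the initial states of all edges incident to sites visited before $T_j$. Then $\xi_j$ is $\mathcal G_{j+1}$-measurable.

In case (a), the walk has not consulted any edge inside $Q_j$ before time $T_j$. Given $\mathcal G_j$, these edges retain their original law. Hence
$$\mathbb E[\xi_j\mid\mathcal G_j]\ge(1-p)/16.$$

In case (b), $\mathbb E[\xi_j\mid\mathcal G_j]\ge1/16$ unless $Q_j$ contains an edge of $D_0$. Each new square adjoins an earlier one, so $Q_1,\dots,Q_J$ lie in $[-2J,2J]^2$. Thus only $o(J)$ of them are exceptions.

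In both cases, (M2) applied to $\sum_j(\xi_j-\mathbb E[\xi_j\mid\mathcal G_j])$ gives $\sum_{j<J}\xi_j\ge cJ$ for all large $J$. Take $J$ to be the number of squares visited by time $n$. Then $J\ge R_n/4$ and $A_n\ge\sum_{j<J}\xi_j$. ∎

The two lemmas give $n\le C\sqrt{A_n}\,(A_n+n^{0.6})$ for all large $n$. Hence $A_n\ge cn^{2/3}$ eventually. Since $0.6<2/3$, (5) proves Theorem B. ∎

**Remark.** With drift $1/7$ in place of $1/3$, the same proof gives transience of the conductance model in [ABGK, Theorem 6.1].

## 5. Supplement: the other criteria of [DHS]

Nothing in this section is used above. As in [DHS], assume that $D_0$ contains all edges at $0$. Write $\mathbf P_x$ for the law of simple random walk on $\Gamma$ started at $x$.

We use Lévy's Borel–Cantelli lemma [D, Theorem 5.3.2]. If $(\mathcal G_j)$ is a filtration and $E_j\in\mathcal G_{j+1}$, then a.s. infinitely many $E_j$ occur if and only if $\sum_j\mathbb P(E_j\mid\mathcal G_j)=\infty$.

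### Glassy spheres in general graphs ([DHS, Proposition 1.12])

Let $\Gamma$ have degrees at most $\Delta$. In stage $k$, use the graph ball $U_k$ of radius $\rho k$ about $0$. Put
$$C_k=\{x\in U_k:\operatorname{dist}(x,\partial U_k)=1\},\qquad u_k(x)=\mathbf P_x(\text{hit $0$ before }\partial U_k).$$

**Proposition 3.** *The walk is a.s. recurrent if $\sum_kN(k)\min_{C_k}u_k=\infty$. It is a.s. transient if $\sum_kN(k)\max_{C_k}u_{k+1}<\infty$.*

*Proof.* List the boundary times as $\beta_1<\beta_2<\cdots$. Let $E_j$ be the event of a visit to $0$ in $(\beta_j,\beta_{j+1})$. For each of the $N(k)$ times $\beta_j$ in stage $k$,
$$\Delta^{-1}\min_{C_k}u_k\le\mathbb P(E_j\mid\mathcal F_{\beta_j})\le\max_{C_k}u_{k+1}.$$
For the lower bound, a step towards $0$ has probability at least $1/\Delta$ and lands in $C_k$. For the upper bound, the walk must pass through $C_k$ to reach $0$. From its first visit there until $\beta_{j+1}$, it is simple random walk on $\Gamma$, and it cannot reach $\partial U_{k+1}$ before $\beta_{j+1}$. Lévy's lemma finishes the proof. ∎

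Indexing by boundary times rather than excursions removes the binomial comparison and second-moment argument of [DHS].

### Sparse obstacles ([DHS, Proposition 1.7])

Let $\Gamma$ be transient, let $D_0$ contain all its vertices, and put $h(x)=\mathbf P_x(\text{hit }0)$. At a boundary time, allow the walk to jump by any adapted rule into a prescribed finite set $\mathcal C(X_t)$. Assume one of the following:

- Each boundary visit opens all edges at the current site.
- Degrees are at most $\Delta$, and each boundary visit opens a new edge at that site with conditional probability at least $\varepsilon>0$.

**Proposition 4.** *If $\sum_{x\in\partial D_0}\max_{\mathcal C(x)}h<\infty$, then $\mathbb EV_\infty<\infty$.*

*Proof.* Let $\alpha>0$ be the probability that simple random walk from $0$ never returns. At non-boundary times, $h(X_t)$ has drift $-\alpha\mathbf 1_{\{X_t=0\}}$. At a boundary time, $X_t\in\partial D_0$ and the drift is at most $\max_{\mathcal C(X_t)}h$. The expected number of boundary times spent at any one site is at most $1$ or $\Delta/\varepsilon$, respectively. Therefore
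$$0\le\mathbb Eh(X_n)\le1-\alpha\,\mathbb EV_n+C\sum_{x\in\partial D_0}\max_{\mathcal C(x)}h.\qquad∎$$

On $\mathbb Z^d$ with $d\ge3$, [DHS] assumes $\|y-x\|_1\le\theta\|x\|_1$ for $y\in\mathcal C(x)$, where $\theta<1$. Since $h=g/g(0)$, the hypothesis then follows from their condition $\sum_{x\in\partial D_0}|x|^{2-d}<\infty$. For nearest-neighbour steps, (3) bounds the boundary drift by $C|x|^{1-d}$. In that case the weaker condition $\sum_{x\in\partial D_0}|x|^{1-d}<\infty$ suffices.

The last two proofs are condensed versions of the arguments in [DHS].

### Almost round domains ([DHS, Proposition 1.15])

**Proposition 5.** *Let $d\ge2$ and $\gamma\log(2d)<1$. Let $D_t\subseteq\mathbb Z^d$ be finite and connected, growing only at boundary times and by a bounded number of edges each time. Suppose there is a non-decreasing $f\ge1$ such that, for large $t$, $D_t\supseteq B_{f(t)}$ and every vertex of $D_t$ is within $D_t$-distance $\gamma\log f(t)$ of $B_{f(t)}$. Then the walk is a.s. recurrent.*

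*Proof.* If $f$ is bounded, the graph stabilizes at a finite connected graph and recurrence follows. Otherwise consider the $j$-th boundary time $\beta_j$ for large $j$. Counting edges gives $r:=f(\beta_j)\le Cj^{1/d}$.

Since $|X_{\beta_j}|>r-1$, a path in $D_{\beta_j}$ of length at most $\gamma\log r+C$ leads from $X_{\beta_j}$ to a site $y$ with $r-3<|y|\le r-2$. The walk follows it with conditional probability at least $cr^{-\gamma\log(2d)}$. With $\lambda=\max_{\partial B_r}g$, optional stopping and (2) give
$$\mathbf P_y(\text{hit $0$ before }\partial B_r)\ge\frac{g(y)-\lambda}{g(0)-\lambda}\ge\frac{cr^{1-d}}{\log r}.$$

Fix $\kappa$ with $(d-1+\gamma\log(2d))/d<\kappa<1$. With conditional probability at least $j^{-\kappa}$, the walk therefore reaches $0$ after at most $C\log j$ further boundary times. Let $j_i=\lceil i^{1/\kappa}\rceil$. The gaps $j_{i+1}-j_i$ eventually exceed $C\log j_i$, and $\sum_i j_i^{-\kappa}=\infty$. Apply Lévy's lemma to the intervals $[\beta_{j_i},\beta_{j_{i+1}})$. ∎

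### The excursion criterion ([DHS, Lemma 1.3])

Set $\eta_0=0$ and
$$\sigma_n=\inf\{t\ge\eta_n:X_t\in\partial D_{\eta_n}\},\qquad
\eta_{n+1}=\inf\{t\ge\sigma_n:X_t\notin\partial D_t\}.$$
Let $E_n$ be the event of a visit to $0$ in $[\eta_n,\sigma_n)$, and let $S=\sum_n\mathbb P(E_n\mid\mathcal F_{\eta_n})$.

**Proposition 6.** *The path is a.s. recurrent on $\{S=\infty\}$. If $\Gamma$ is transient, the path is a.s. transient on $\{S<\infty\}$.*

*Proof.* The origin is never a boundary site, so every visit to it lies in some interval $[\eta_n,\sigma_n)$. By Lévy's lemma, infinitely many of these intervals contain a visit exactly when $S=\infty$. During each interval the walk is simple random walk on $\Gamma$. If $\Gamma$ is transient, each interval, even an infinite one, therefore contains only finitely many visits. ∎
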